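# Closed and meridional surfaces for (1,1)-knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all closed and all meridional incompressible surfaces in the exterior of a prime $(1,1)$-knot, including those which are meridionally compressible. They are built from finitely many paths in the curve graph of the twice punctured torus, which can be computed from any $(1,1)$-decomposition. We also answer a question of Eudave-Muñoz: the number of closed meridionally incompressible surfaces of such a knot is finite, but can be arbitrarily large.

## 1. Introduction

There are few families of knots for which the incompressible surfaces in the exterior can be listed. Hatcher and Thurston [HT] gave such a list for 2-bridge knots, in terms of minimal paths in the Farey graph. Oertel [O] gave one for the closed surfaces of Montesinos knots. Our subject is the corresponding problem for $(1,1)$-knots.

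Let $K$ be a knot in a closed 3-manifold $M$, with exterior $E(K)$. A surface in $E(K)$ is *meridional* if each boundary curve is a meridian. We also regard a closed or meridional surface as a closed surface in $M$, punctured by $K$. We call it *essential* if it is nonempty and incompressible, and no component is a sphere or is parallel into $\partial E(K)$. A *c-disk* is a disk meeting $K$ transversely in at most one point. An incompressible surface $S$ is *meridionally incompressible* if, whenever a c-disk $D$ meets $S$ exactly in $\partial D$, this curve bounds a c-disk in $S$. In [ER] the word essential includes this last property; here it does not.

The knot $K$ is a $(1,1)$-knot if a Heegaard torus of $M$ cuts it into two trivial arcs. The satellite $(1,1)$-knots in $S^3$ were classified by Morimoto and Sakuma [MS]. Eudave-Muñoz [E1], [E2] characterized the $(1,1)$-knots having a closed meridionally incompressible surface. Eudave-Muñoz and Ramírez-Losada [ER] did the same for meridional, meridionally incompressible surfaces, by showing that knot and surface can be assembled from six kinds of pieces. Beyond $(1,1)$-knots there are results for surfaces of small genus [E3], [ES].

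These papers leave the meridionally compressible surfaces undetermined. In particular, the knots of [ER] have closed essential surfaces by [CGLS], and identifying them is expressly left aside there. Nor do these papers list the surfaces of a given knot. Eudave-Muñoz [E2, §2] asked whether a $(1,1)$-knot can have two nonisotopic closed meridionally incompressible surfaces, and suggested that it cannot. Saito [S2] confirmed this for satellite knots in $S^3$.

Call $K$ *prime* if $E(K)$ is irreducible and contains no essential disk and no essential meridional annulus. In $S^3$ every nontrivial $(1,1)$-knot is prime [GR]. In Section 2 we define *minimal paths* of curves in the twice punctured torus by three inequalities, construct surfaces from them, and decide which tubings along $K$ are essential. In Section 3 we show that there are no other surfaces. Together with Proposition 4.1 this gives the following.

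**Main Theorem.** *Let $K$ be a prime $(1,1)$-knot, with any $(1,1)$-decomposition. A separating surface in $E(K)$, closed or meridional, is essential if and only if it is isotopic to the surface of a minimal path, tubed along a possibly empty family of arcs of $K$ in which no minimal arc is straight. There are finitely many minimal paths, and they can be computed.*

Here *separating* means null-homologous mod 2 in $M$. This is automatic unless $M=S^1\times S^2$, where any surface may be replaced by two parallel copies of itself.

In Section 4 we deduce a criterion for $K$ to have a closed essential surface, and find the least genus of one. We then answer the question above. There is a $(1,1)$-knot in $S^3$ with two nonisotopic closed meridionally incompressible surfaces of genus 2, and there are others with arbitrarily many closed meridionally incompressible surfaces.

The analysis of saddles in Claim 3.5 follows [E2] and [ER], and our surfaces without tubes have the shape found in [ER]. The proofs here do not rely on those papers. The use of minimal paths is modelled on [HT], and the curve graph was applied to $(1,1)$-knots in [S1]. Meridional compression and tubing go back to [M] and [O]; see also [FM]. We do not decide in general when two of our surfaces are isotopic, and we do not treat other boundary slopes or general tunnel number one knots.

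Surfaces are compact and orientable, and may be disconnected. Unless otherwise stated $K$ is prime.

## 2. Construction of the surfaces

We first define the surfaces. We then cut their complements into simple pieces, study the disks in each piece, and reassemble.

### 2.1 Minimal paths

Write $M=R_0\cup(T\times I)\cup R_1$, where $K$ meets $T\times I$ in $\{p,q\}\times I$ and meets each solid torus $R_j$ in a trivial arc. Level $0$ is the top. A *curve* is an isotopy class of nontrivial, nonperipheral simple closed curves in $T'=T-\{p,q\}$. It is either nonseparating, or separating and the boundary of a disk containing $p$ and $q$. The meridian disks of $R_j$ disjoint from $K$ all have the same boundary curve $m_j$ (see [S1]).

If $c$ is nonseparating, let $W(c)$ be the four-holed sphere obtained by cutting $T'$ along $c$. If $c$ is separating, let $W(c)$ be the one-holed torus that it bounds. For two curves in $W(c)$, let $\Delta$ be their geometric intersection number in the torus case, and half of it in the planar case. In the planar case $\Delta$ is even if both curves separate $T'$, and odd if exactly one does.

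A *path* is a sequence of curves $m_0=c_0,c_1,\dots,c_n=m_1$ in which consecutive curves are distinct and disjoint. For $0<i<n$ put $\Delta_i=\Delta(c_{i-1},c_{i+1})$, measured in $W(c_i)$. The *genus* $g$ of the path is the number of nonseparating curves among $c_1,\dots,c_{n-1}$.

**2.1.1** A path is *minimal* if $g\ge1$ and, for $0<i<n$:

1. $\Delta_i\ge2$ if $c_i$ is separating;
2. $\Delta_i\ge3$ if $c_{i-1}$ or $c_{i+1}$ is separating;
3. $\Delta_i\ge1$ if all three curves are nonseparating.

### 2.2 The surface of a path

Fix a minimal path, an integer $r\geq1$, and levels $0<t_1<\dots<t_n<1$. If $c_{i-1}$ and $c_i$ are both nonseparating, they cut $T$ into annuli $A_p\ni p$ and $A_q\ni q$. For each such $i$ choose an integer $0\le a_i\le2r$, with $a_i=r$ if $i=1$ or $i=n$.

The surface $S$ meets each $R_j$ in $2r$ meridian disks disjoint from $K$, and is vertical away from the levels $t_i$. Between $t_i$ and $t_{i+1}$ it meets a level in $2r$ copies of $c_i$ if $c_i$ is nonseparating, and in $r$ copies otherwise. Near $t_i$ we insert horizontal pieces, one at a time.

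* If one of $c_{i-1},c_i$ is separating, the other cuts its one-holed torus into a pair of pants. Insert $r$ copies of it. Each *merges* two nonseparating curves into a separating one, or *splits* a separating curve in two.
* Otherwise push $a_i$ copies of $c_{i-1}$ across $A_p$, and the other $2r-a_i$ across $A_q$. Each push inserts a once punctured annulus, called a *crossing*.

Every component of $S$ meets every level. The surface meets the core of $R_0$ in $2r$ points, so it is separating and hence orientable. Counting disks and horizontal pieces gives
$$\chi(S\cap E(K))=2r(1-g).$$

A *segment* is a component of $K-S$. A segment is *straight* if there is no nonseparating $c_i$ with $\Delta_i\ge2$ such that the segment passes through the levels between $t_i$ and $t_{i+1}$.

### 2.3 Gluing

Let $N$ be a compact irreducible 3-manifold, and let $\Gamma$ be a family of disjoint essential curves on $\partial N$. An essential disk in $N$ is *bad* if it meets $\Gamma$ at most once. The pair $(N,\Gamma)$ is *good* if it has no bad disk. Adding curves to $\Gamma$ preserves goodness. If $\Sigma$ is an annulus or a pair of pants, then $(\Sigma\times I,\partial\Sigma\times\{1/2\})$ is good.

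We use the standard outermost arc argument in the following form. Let $Q\subset N$ be an incompressible surface which misses $\Gamma$ and has no disk components.

$(*)$ *If there is a bad disk, then either some bad disk misses $Q$, or $Q$ has a $\partial$-compressing disk which misses $\Gamma$.*

Indeed, a bad disk meeting $Q$ minimally meets it in arcs essential in $Q$. If there are any, one of two outermost subdisks misses $\Gamma$. Note also that a disk missing $Q$ is essential in $N$ if and only if it is essential in $N$ cut along $Q$.

**Lemma 2.3.1.**

1. *Let $(N,\Gamma)$ be good, with $N$ possibly disconnected. Identify annular neighborhoods of two curves of $\Gamma$. The result, with the remaining curves, is good.*
2. *Let $N=N_1\cup_QN_2$, where $Q$ is an incompressible pair of pants with boundary curves $x,y,z$, and let $\Gamma_j\subset\partial N_j-Q$. If $(N_1,\Gamma_1\cup x)$ and $(N_2,\Gamma_2\cup y)$ are good, then so is $(N,\Gamma_1\cup\Gamma_2)$.*

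*Proof.* Part (1) follows from $(*)$, since a $\partial$-compressing disk for the annulus meets its core once.

In (2), by $(*)$ and symmetry, we may suppose that $Q$ has a $\partial$-compressing disk $D\subset N_1$ missing $\Gamma_1$. It is essential in $N_1$, so it meets $x$ twice. Thus both ends of $D\cap Q$ lie on $x$. Pushing $Q$ across $D$ turns it into two annuli with cores $y$ and $z$. They split $N$ into a copy of $N_2$ and the manifold $N_1'$ obtained by cutting $N_1$ along $D$.

The pair $(N_2,\Gamma_2\cup y\cup z)$ is good. An essential disk in $N_1'$ can be moved off the two copies of $D$ so that it meets the annuli in spanning arcs. It is then an essential disk in $N_1$, and it meets $x$ as often as it meets $y\cup z$. Hence $(N_1',\Gamma_1\cup y\cup z)$ is good. Now apply (1). ∎

### 2.4 Blocks

For $0<i<n$, the *block* $B_i$ is $W(c_i)\times I$. Its *end curves* are $c_{i-1}\times\{0\}$ at the top and $c_{i+1}\times\{1\}$ at the bottom. It is a *torus block* or a *planar block* according to the type of $W(c_i)$. To *cap* an end is to attach a 2-handle along its end curve, which is then discarded.

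A planar block capped at one end is a rational tangle exterior, so it is a genus 2 handlebody. Capped at both ends, it is the exterior $G$ of a 2-bridge knot or link of determinant $\Delta_i$. We use two standard facts.

* If $\Delta_i\ge2$, then $G$ is irreducible and $\partial$-irreducible. In particular $\pi_1G$ contains $\mathbb Z^2$.
* If $\Delta_i\geq3$, the link is prime and is not the Hopf link. So an annulus in $G$ with a meridional boundary curve is $\partial$-parallel.

Results of the following kind are well known; compare [E1] and [Wu].

**Lemma 2.4.1.**

1. *If $\Delta_i\ge2$, then $B_i$ with its end curves is good. This remains true after capping one end, or both ends if $B_i$ is planar.*
2. *Let $B_i$ be planar with $\Delta_i\ge3$, possibly capped at the top. Let $Q$ be one of the two pairs of pants into which $c_{i+1}$ cuts the bottom. Then $Q$ has no $\partial$-compressing disk missing the top end curve.*

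*Proof.* A capped torus block is a solid torus, around which the remaining curve runs $\Delta_i$ times. Suppose an uncapped torus block has a bad disk. Then some essential disk misses both end curves: if the bad disk meets one of them, take the frontier of a neighborhood of the disk and that curve. This disk cuts the block into one or two solid tori. The two primitive homology classes of the end curves are therefore equal up to sign or form a basis, so $\Delta_i\le1$.

Let $B_i$ be planar, with top curve $c$ and bottom curve $c'$. Let $H$ and $H'$ be the results of capping $c$ and $c'$ respectively. The doubly capped block $G$ has no essential disk. A bad disk for $(H,c')$ would make $\pi_1G$ cyclic or a free product of two cyclic groups. So $(H,c')$ is good, and likewise $(H',c)$.

A bad disk in the uncapped block misses one end curve, say $c$, and is then inessential in $H$. So it cuts off a solid torus containing $c$, and the other side is a copy of $H$ containing $c'$. This gives $\pi_1H'=\mathbb Z*\pi_1G$, which is impossible because $\pi_1H'$ is free.

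A disk as in (2) is essential in $H$. By (1), its arc in $Q$ has both ends on $c'$. Extend the disk by a band through the 2-handle attached along $c'$. We obtain an annulus in $G$ which has a meridional boundary curve and contains the cocore of the handle. The annulus is $\partial$-parallel, so the cocore is parallel into $\partial G$. Then $\pi_1H=\pi_1G*\mathbb Z$, again a contradiction. ∎

Call $B_i$ *straight* if $\Delta_i=1$. It is then planar, and both end curves separate $p$ from $q$. They cut the top into pairs of pants $Q_p,Q_q$ and the bottom into $Q'_p,Q'_q$, named by the puncture they contain. Let $e\subset Q_q$ be the arc joining $q$ to a copy of $c_i$, and put $D_i=e\times I$. The arc $e$ crosses $c_{i+1}$ once. So $D_i$ misses $Q_p$, meets $Q'_q$ in one arc from $q$ to $c_{i+1}$, and meets $Q'_p$ in one arc from $c_{i+1}$ to $c_i$.

**Lemma 2.4.2.** *A straight block is the union of collars of $Q_p$ and $Q'_q$, glued along an annulus whose core is parallel in each collar to the boundary curve $c_i$.*

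*Proof.* Extend $Q'_q$ by the vertical annulus around $q$. The disk $D_i$ meets this pair of pants in a single arc, which joins two boundary curves. A neighborhood of their union is thus a collar of $Q'_q$. Its frontier is an annulus whose core is parallel to the third boundary curve $c_i$. The other side is $B_i$ cut along $D_i$, which is a collar of $Q_p$. ∎

### 2.5 The complement of the surface

Cut $E(K)$ along $S$. The result consists of the blocks $B_1,\dots,B_{n-1}$ and of *products* $\Sigma\times I$ between consecutive horizontal pieces, where $\Sigma$ is a pair of pants. A once punctured annulus counts as a pair of pants, and the segment through it is a fiber of the product.

There remain the balls in $R_0$, which we absorb as follows. One caps the top of $B_1$. If $c_1$ is separating, the ball containing $K\cap R_0$ caps the top of $B_2$, and the others turn the products at $t_2$ into products over annuli. If $c_1$ is nonseparating, the ball containing $K\cap R_0$ gives a product over a once punctured disk, and the others turn the products at $t_1$ into products over annuli. Treat $R_1$ in the same way. Since $g\ge1$, no product or torus block is capped twice.

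Two kinds of contact between pieces are along pairs of pants; we call them *joins*.

* If $c_i$ is separating and $1<i<n-1$, then $B_{i-1}$ and $B_{i+1}$ are joined along the twice punctured disk bounded by $c_i$.
* If $a_i\in\{0,2r\}$, then $B_{i-1}$ and $B_i$ are joined along the one of $A_p,A_q$ not used in $S$.

All other contacts are along annuli. The core of such an annulus is an end curve in a block, and a component of $\partial\Sigma\times\{1/2\}$ in a product.

We refine this decomposition. Suppose a straight block is not joined at both ends along pairs of pants containing the same puncture. After exchanging the names $p$ and $q$ if necessary, its only possible joins are $Q_p$ and $Q'_q$. Split it by Lemma 2.4.2. If one of the collars is joined to a neighboring block, absorb it into that block, which now ends in an annulus around its end curve. A collar which is not joined is a new product, over an annulus if it was capped. Repeat as long as possible.

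A *chain* is a maximal sequence of the remaining planar blocks connected by joins. Its first and last blocks are not straight. In each straight block of a chain, one strand continues in both directions until it reaches blocks which are not straight. The other strand is a whole straight segment. All other straight segments are fibers of products, and all segments which are fibers of products are straight.

**Lemma 2.5.1.** *The manifold $E(K)$ cut along $S$, with one meridian for each straight segment, is good. This does not require $K$ to be prime.*

*Proof.* Products and torus blocks are good. By Lemma 2.3.1(1), it suffices to show that a chain is good, with the end curves at its two ends and the meridians of its straight segments. The joins are incompressible, since their boundary curves are nontrivial in the adjacent blocks.

Group the blocks which are not straight into maximal subchains joined along twice punctured disks. Blocks adjacent to such a disk have $\Delta_i\ge3$. By $(*)$ and Lemma 2.4.1, each subchain is good with the end curves at its two ends.

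Now build the chain from the top. By Lemma 2.4.2, adding a straight block along $Q_p$ amounts to gluing the product $Q'_q\times I$ along an annulus around the current bottom curve. This replaces that curve by the new bottom curve and the meridian of a straight segment. Goodness is preserved by Lemma 2.3.1(1).

A subchain is added along a once punctured annulus bounded by some $c_{i-1}$ and $c_i$. Here $c_i$ is the bottom curve of the upper part and $c_{i-1}$ is the top curve of the lower part. Goodness is preserved by Lemma 2.3.1(2). ∎

### 2.6 The tubed surface

**2.6.1** Choose a family of arcs in $K$ whose endpoints are distinct punctures of $S$. We require that any two arcs are disjoint or nested, and that each puncture interior to an arc is an endpoint of a smaller arc. The minimal arcs of the family are then segments. Let $S^*$ be obtained by tubing $S$ along the arcs, using thinner tubes for longer arcs. It is separating, and has the same Euler characteristic in $E(K)$ as $S$.

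**Theorem 2.6.2.** *The surface $S^*$ is essential if and only if no minimal arc of the family is straight.*

*Proof.* We first consider $S$ itself. It is incompressible by Lemma 2.5.1. It has no sphere components, because no complementary region is a ball. An innermost $\partial$-parallel annulus would cut off a solid torus with a bad disk. As $K$ is prime, $S$ therefore has no annulus components.

If $S$ has an unpunctured component, there are no crossings, and $S$ consists of $r$ parallel surfaces of genus $g$. When $g=1$ the region containing $K$ is a doubly capped block with $\Delta_i\ge4$, so these tori are not $\partial$-parallel. Thus $S$ is essential. Moreover, every component of $S^*$ which contains a tube has negative Euler characteristic. It remains to decide when $S^*$ is incompressible.

Suppose no minimal arc is straight. The complementary regions of $S^*$ are obtained from those of $S$ as follows. The annulus around a minimal arc becomes part of $S^*$. The annulus around any other segment is glued to a thin region near $K$. These thin regions are solid tori in which meridians of $K$ are longitudes, together with a collar of $\partial E(K)$ if $S^*$ is closed.

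In each thin region mark the cores of the gluing annuli and of the annuli in $\partial E(K)$. Each solid torus gets at least two longitudes, and the collar has no essential disks, so all are good. By Lemmas 2.5.1 and 2.3.1(1), each complementary region of $S^*$ is good with respect to meridians lying in $\partial E(K)$. Hence $S^*$ is incompressible.

Conversely, suppose a minimal arc $\alpha$ is straight. We find an essential disk in $E(K)$ cut along $S$ which misses the annuli of all segments except $\alpha$. Such a disk compresses $S^*$.

Observe first that if the top of a block is neither capped nor glued, then the block has an essential disk missing the strands and whatever is glued to its bottom. If the bottom is capped, extend the core of the 2-handle vertically. Otherwise $S$ contains a pair of pants in the bottom which has a copy of $c_i$ in its boundary. Take $e\times I$, where $e$ is an essential arc in this pair of pants with both ends on that copy. The same holds with top and bottom exchanged.

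Suppose $\alpha$ is a fiber of a product $\Sigma\times I$. If $\Sigma$ is a pair of pants, take $e\times I$, with $e$ an essential arc having both ends on the boundary curve corresponding to $\alpha$. If $\Sigma$ is an annulus, pass through successive products over annuli. Since $S$ has no annulus component, we reach a product over a pair of pants or an end of a block. The products passed through form a collar of the annulus along which they are attached. So that annulus is in effect unglued, and the preceding constructions apply.

Otherwise $\alpha$ lies in a straight block $B_i$ of a chain, joined, say, along $Q_p$ and $Q'_p$. The disk $D_i$ of 2.4 runs along no segment but $\alpha$, and is a $\partial$-compressing disk for $Q'_p$. Pushing $Q'_p$ across it leaves an annulus around the meridian of $p$. The top of $B_{i+1}$ is now glued only along this annulus, and the observation applies to $B_{i+1}$. ∎

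## 3. Characterization of essential surfaces

**Theorem 3.1.** *Let $K$ be a prime $(1,1)$-knot with a fixed decomposition as in 2.1. Every separating essential surface in $E(K)$, closed or meridional, is isotopic to a surface $S^*$ constructed in 2.6.1.*

*Proof.* We begin by removing the tubes.

**Claim 3.2.** *It suffices to show that a separating, essential, meridionally incompressible surface $S$ is isotopic to one constructed in 2.2.*

*Proof.* A meridional compression preserves incompressibility, Euler characteristic and the homology class. It creates an annulus only from a torus. Such an annulus would be $\partial$-parallel, so the torus would be inessential. Thus the surface remains essential and has no annulus components. Each compression adds two boundary curves, and their number is at most $3|\chi|$, so the process stops. Reversing it is a tubing as in 2.6.1. ∎

Let $S$ be such a surface. No segment of $K$ is parallel into $S$, since an essential surface in $E(K)$ is $\partial$-incompressible.

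Regard $R_j$ as a neighborhood of its core and of an arc joining the core to $K$. After sliding intersections off this arc, $S$ meets $R_j$ in meridian disks disjoint from $K$. Minimize the total number of these disks, and put $F=S\cap(T\times I)$.

Call a surface in $T\times I$ *tight* if it is incompressible and meridionally incompressible there, and each component meets both ends. We use the following consequence of [W, Proposition 3.1]. Let an incompressible surface in $T\times I$ miss one end, and have no component which is a sphere with at most two punctures. Then each component is parallel to a subsurface of the other end, through a product meeting $K$ in vertical arcs.

**Claim 3.3.** *$F$ is tight.*

*Proof.* Let $D\subset T\times I$ be a c-disk with $D\cap F=\partial D$. Then $\partial D$ bounds a c-disk $D'\subset S$. Since $K$ is prime, $D\cup D'$ bounds a ball meeting $K$ in at most an unknotted arc. This ball contains no component of $S$, so $D'$ can be isotoped to $D$. By minimality $D'\subset F$.

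A component of $F$ missing one end is parallel to $T$, or to an annulus bounded by copies of $m_j$. It gives a component of $S$ which is compressible, or is a sphere with at most two punctures. Both are impossible. ∎

A *step* is a horizontal pair of pants (a *saddle*) or a horizontal once punctured annulus (a *crossing*). The next claim is an induction on boundary compressions, as in [H].

**Claim 3.4.** *A tight surface is isotopic to a union of vertical annuli and steps at distinct levels, in which all level curves are nontrivial and nonperipheral in $T'$.*

*Proof.* An innermost trivial or peripheral boundary curve of a tight surface would bound a component which is a c-disk. So there are no such curves. We induct on the negative of the Euler characteristic of the punctured surface, which we again call $F$.

Suppose $F$ is not vertical. We show that a step can be removed at one end, either by a $\partial$-compression along an essential arc or by pushing a puncture out through that end. If $F$ misses $K$, this is the standard fact that an incompressible surface in a product, meeting both ends and having no $\partial$-compression into them, is vertical.

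If $F$ meets $K$, choose an arc $e$ from $p$ to $q$ which cannot be isotoped off the top boundary of $F$. Make $F\cap(e\times I)$ minimal. It consists of arcs, some ending on the strands and some on the top. They cannot all join opposite sides of the rectangle. So there is an outermost arc which cuts off a disk containing at most one corner. Its ends do not lie on the same strand, for then a segment would be parallel into $F$. If the disk contains a corner, it pushes a puncture out. Otherwise it is a $\partial$-compressing disk, and its arc is essential by minimality.

The resulting surface is incompressible and meridionally incompressible. It is tight unless a $\partial$-compression has split off a component $F_0$ which misses the other end. In that case $F_0$ is parallel to a subsurface of the end. The product region contains no other component, so the band lies outside it. Since the arc was essential, $F_0$ is not an unpunctured disk, and so it has a puncture or a nonseparating arc. The product region then gives another way to remove a step from $F$, which disconnects nothing. Use this one instead.

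Finally, the band of a $\partial$-compression determines a horizontal pair of pants, because $F$ is orientable. The claim follows by induction. ∎

Put $F$ in this form. No level curve bounds a c-disk in $F$. Hence a curve which is nontrivial and nonperipheral in a subsurface bounded by level curves is so in $F$. This justifies the compressions below. Also, since $S$ is separating, each level has an even number of nonseparating curves.

**Claim 3.5.** *There is an integer $r\geq1$ such that the saddles occur in groups of $r$ merges followed immediately by $r$ splits. Outside these groups each level has $2r$ nonseparating curves and no separating ones.*

*Proof.* The complement in $T'$ of the pair of pants of a saddle has Euler characteristic $-1$. So it consists of an annulus and a twice punctured disk. Thus a saddle is bounded by one separating and two nonseparating curves, and it creates or destroys the outermost separating curve. No crossing occurs while separating curves are present, for it would produce a peripheral curve.

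Suppose that the level between two consecutive saddles has curves of both kinds. Let $P$ be the pair of pants bounded by the outermost separating curve and the two adjacent nonseparating curves. Both saddles are horizontal copies of $P$. They cannot share a boundary curve $c$ of $P$: the vertical disk between them, over an essential arc of $P$ with both ends on $c$, would compress $F$.

Take a maximal interval of levels having separating curves. Somewhere in it a separating curve is created and then destroyed by the next saddle. By the previous paragraph there are no nonseparating curves between these saddles, so they are a merge and a split. After a split, while separating curves remain, any saddle other than a split would use one of the two curves just created. So only splits follow. Symmetrically, only merges precede. ∎

Outside these groups, call the $2r$ curves *walls*. They cut $T$ into cyclically ordered annuli, and a crossing moves $p$ or $q$ one annulus to the left or right. A *meeting* is a maximal interval of these levels during which $p$ and $q$ lie in the same annulus. The walls are then copies of one curve. A *passage* is the sequence of crossings between consecutive meetings not separated by saddles.

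**Claim 3.6.** *In any such position of $F$, during a passage neither point reverses direction, and the two points do not move in the same direction.*

*Proof.* If a point enters and leaves an annulus through the same wall while alone in it, the segment between these crossings is parallel into $S$. This proves the first assertion.

Suppose both points move to the right in some passage. Among all positions of $F$, choose such a passage with the fewest steps above it. Let $A$ be the annulus of the preceding meeting, with left wall $u$ and right wall $v$. Both points leave $A$ through $v$. Within a passage, crossings of $p$ and $q$ at different walls can be interchanged. So we can make these two crossings consecutive, and together they form a horizontal copy $P$ of $A-\{p,q\}$. Consider how the meeting begins.

If it begins at level $0$, the segment containing $K\cap R_0$ is parallel into $S$.

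If it begins with a split, or with a point entering through $v$, that step is a pair of pants with $v$ in its boundary. Take an essential arc in it with both ends on $v$. The vertical disk over this arc, extending down to $P$, compresses $F$.

So the meeting begins with a point, say $q$, entering through $u$. This step is bounded by $u$, $q$ and a curve $c$. Cutting $P$ along $c$, we may let $p$ leave first, across the pair of pants bounded by $c$, $p$ and $v$. This is disjoint from the step by which $q$ enters. So $p$ can leave through $v$ before $q$ enters.

If $p$ had moved left in the preceding passage, it now reverses direction. Otherwise $p$ had not moved, and $q$ had made $2r\ge2$ moves to the right. Both points now move right in that passage, against our choice. ∎

Thus each passage crosses every wall exactly once. It changes $2r$ copies of one curve into $2r$ copies of a disjoint curve, by pushing some across $A_p$ and the rest across $A_q$. The curves of the meetings, and the separating curves of the groups of saddles, form a path $c_0,\dots,c_n$.

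**Claim 3.7.** *This path is minimal.*

*Proof.* We have $g\geq1$, since $2r(1-g)=\chi(S\cap E(K))\le0$. We check the three conditions of 2.1.1.

(1) Let $c_i$ be separating. The outer region between the last merge and the first split is a torus block. If $\Delta_i\le1$, its end curves are parallel or form a basis of its fundamental group. In both cases it has an essential disk missing them, which compresses $F$.

(2) Let $c_{i-1}$ be separating; the other case is symmetric. Let $u,v$ be the walls of the annulus containing $p$ and $q$ in the meeting at $c_i$. At the top of this meeting the annulus is the union of a saddle and the disk $D$ bounded by $c_{i-1}$.

Suppose $c_{i+1}$ is separating. Take an arc $e$ from $u$ to $v$ in the first saddle below. If $\Delta_i=0$, then $e\times I$ compresses $F$. If $\Delta_i=2$, then $e$ meets $D$ in one arc, which separates $p$ from $q$. Adding half of $D$ to $e\times I$ gives a c-disk whose boundary crosses $u$ once. This is a meridional compression.

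Suppose $c_{i+1}$ is nonseparating and $\Delta_i=1$. Say that the first crossing below moves $q$ through $v$. Take an essential arc $e$ in this step with both ends on $v$. Again $e$ meets $D$ in one arc separating $p$ from $q$. Add to $e\times I$ the half of $D$ containing $p$. The boundary of this c-disk lies in the four-holed sphere formed by the saddle and the crossing, and separates $c_{i-1}$ and the puncture from $u$ and $c_{i+1}$. This too is a meridional compression. By parity, $\Delta_i\ge3$.

(3) Suppose all three curves are nonseparating and $c_{i-1}=c_{i+1}$. The two passages then cross the same annuli $A_p,A_q$ in opposite directions. If a point moves in both, reorder the crossings so that two of its opposite moves are consecutive. The segment between them is parallel into $S$. Otherwise only one point moves in the first passage and only the other in the second. Interchange the last crossing of the first with the first crossing of the second. This gives a passage in which both points move in the same direction, contradicting Claim 3.6. ∎

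It remains to arrange that $a_1=r$ when $c_1$ is nonseparating. The part of $S$ above the meeting at $c_1$ consists of $2r$ once punctured disks in a solid torus with a trivial arc. Such disks are determined up to isotopy by their boundaries, so the value of $a_1$ is immaterial. The same holds for $a_n$. This proves Theorem 3.1. ∎

## 4. Minimal paths and closed surfaces

**Proposition 4.1.** *A minimal path has length $n\le1+i(m_0,m_1)/2$, where $i$ denotes geometric intersection number. For $2\le k\le n$, the curve $c_{k-1}$ is the unique curve in $W(c_k)$ disjoint from one of the arcs of $m_0\cap W(c_k)$. So there are finitely many minimal paths, and a finite search starting from $m_1$ finds them all.*

*Proof.* Put all curves in minimal position. Let $|c|$ be the number of arcs of $m_0\cap W(c)$. It equals $i(m_0,c)$ if $c$ is nonseparating, and half of this otherwise. For an arc $e$ of $m_0\cap W(c_k)$ and a curve $c\subset W(c_k)$, let $\nu(e,c)$ be $i(e,c)$, halved if $c$ is separating. This is an integer, and $|c|=\sum_e\nu(e,c)$ when $|c_k|>0$.

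We claim that $\nu(e,c_{k-1})+\nu(e,c_{k+1})\ge2$. This is clear unless $e$ misses one of the two curves, and then it meets the other at least $\Delta_k$ times. That suffices in cases (1) and (2) of 2.1.1. In case (3) the curve missed by $e$ separates the two copies of $c_k$. So both ends of $e$ lie on one copy, and $e$ meets the other curve $2\Delta_k\geq2$ times.

Summing gives $|c_{k-1}|+|c_{k+1}|\ge2|c_k|$. Now $|c_1|=0$, and $|c_2|\ge2$ by 2.1.1. Hence $|c_k|\ge|c_{k-1}|+2$ for $k\ge2$, which bounds $n$. Since $|c_{k-1}|<|c_k|$, some arc of $m_0\cap W(c_k)$ misses $c_{k-1}$. An essential arc in $W(c_k)$ misses exactly one curve. ∎

This completes the proof of the Main Theorem.

**Corollary 4.2.** *Let $M\ne S^1\times S^2$. Then $E(K)$ contains a closed essential surface if and only if there is a minimal path. The least genus of a connected such surface is the least genus of a minimal path.*

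*Proof.* A connected closed essential surface has genus $1+r(g-1)\geq g$ for some minimal path of genus $g$.

Conversely, a minimal path contains a separating curve, because $m_0$ and $m_1$ have different slopes in $T$. Its surface with $r=1$ is therefore connected. If this surface has punctures, then by 2.1.1(2) some segment is not straight. Pair all the punctures by arcs nested around that segment. By Theorem 2.6.2 the result is a closed essential surface of genus $g$. ∎

**Theorem 4.3.** *A prime $(1,1)$-knot has only finitely many connected, closed, essential, meridionally incompressible surfaces, up to isotopy. Some $(1,1)$-knot in $S^3$ has two of genus 2, and for every $k$ some $(1,1)$-knot in $S^3$ has at least $2^k$.*

*Proof.* By Section 3, such a surface is constructed as in 2.2. It has no crossings, and $r=1$ by connectedness. So it is determined by its path, and finiteness follows from Proposition 4.1.

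*Surfaces from polygons.* We describe knots by paths in the punctured plane, as in [F]. Take $T=\mathbb R^2/\mathbb Z^2$ and primitive vectors $\gamma_0,\dots,\gamma_s$ with
$$d_j=|\det(\gamma_{j-1},\gamma_j)|\ge2\qquad(1\le j\le s).$$
Let $R_0$ and $R_1$ have meridian slopes $\gamma_0$ and $\gamma_s$. Keep $p$ at $0$. As the level increases, let $q$ move in $\mathbb R^2-\mathbb Z^2$, closely following the lattice polygon with successive sides $2\gamma_1,\dots,2\gamma_{s-1}$. Close up the strands by short trivial arcs.

At each of the $s$ vertices of the polygon, a small circle encloses $p$ and $q$. Along the side $2\gamma_j$, a curve of slope $\gamma_j$ misses both strands and the two adjacent circles. After straightening the strands, these curves together with $m_0$ and $m_1$ form a path. At the circles the values of $\Delta$ are the $d_j$. At a side the corresponding 2-bridge link has linking number $\pm2$, so $\Delta\ge4$. Thus the path is minimal.

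With $r=1$ we obtain a closed surface of genus $s-1$, which is incompressible by Lemma 2.5.1. The side containing $K$ is a boundary connected sum of solid tori, and $K$ winds twice around each. So every properly embedded disk in that side meets $K$ an even number of times. Hence the surface is meridionally incompressible.

*An invariant.* The other side $Z$ is a sequence of $s$ torus blocks glued along annuli, capped at both ends. So
$$\pi_1Z=\langle x_1,\dots,x_s\mid y_s\rangle,\qquad y_0=1,\quad y_j=w_j(y_{j-1},x_j),$$
where $w_j$ is a primitive word in two letters, with exponent sum $\pm d_j$ in the second.

Assign values $\rho(x_j)\in\mathbb C^*$, and let $\nabla y_j$ be the vector of Fox derivatives of $y_j$ evaluated at $\rho$. By the chain rule,
$$\nabla y_j=(\partial_1w_j)\nabla y_{j-1}+(\partial_2w_j)\nabla x_j .$$
The two coefficients cannot both vanish, as $w_j$ is primitive, and $y_{j-1}$ does not involve $x_j$. So $\nabla y_j=0$ if and only if $\nabla y_{j-1}=0$ and $\partial_2w_j=0$. The first condition implies $\rho(y_{j-1})=1$. The second then says that $\rho(x_j)$ is a $d_j$-th root of unity other than $1$.

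It follows that $\pi_1Z$ has exactly $\prod_j(d_j-1)$ characters for which the space of crossed homomorphisms to $\mathbb C$ has dimension $s$. This product is therefore an isotopy invariant of the surface.

*Two polygons for one knot.* Consider the following two paths of $q$, with the same endpoints and contained in the strip $0<x<2$.

* The first follows $(0,0),(2,-2),(0,4)$, passing just above $(1,-1)$ and $(1,1)$.
* The second follows $(0,0),(2,0),(0,4)$, passing just below $(1,0)$ and $(1,2)$.

All lattice points in the strip lie on the line $x=1$. Both paths cross this line exactly twice, first with $-1<y<0$ and then with $1<y<2$. So they are homotopic in $\mathbb R^2-\mathbb Z^2$, and define the same knot.

Take $\gamma_0=(1,2)$ and $\gamma_3=(1,1)$, so that $M=S^3$. The triples $(d_1,d_2,d_3)$ are $(3,2,4)$ and $(2,2,3)$. The invariants are $6$ and $2$, so the two surfaces of genus 2 are not isotopic.

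*Many polygons.* Precede the same pair of paths by the slope $(2\ell-1,2)$, and follow it by a side $2(1,0)$. The triples become $(2\ell+1,2,3)$ and $(2,2,2)$, which contribute factors $4\ell$ and $1$ to the invariant.

Take $k$ copies of this configuration, with distinct odd primes $\ell_1,\dots,\ell_k$. Concatenate them, transforming each by an element of $SL_2(\mathbb Z)$ so that its incoming slope is that of the last side of the previous copy. Let $\gamma_0$ be the first incoming slope. Add one more side $2\gamma_{s-1}$, with $d_{s-1}\ge2$ and $\gamma_{s-1}\ne\pm\gamma_0$. Among the vectors $\gamma_s$ with $\det(\gamma_0,\gamma_s)=1$, choose one with $d_s\ge2$.

Then $M=S^3$. The $2^k$ choices of polygon define the same knot, and their invariants are all different. ∎
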